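\documentclass{article}
\usepackage{amsmath,amssymb}

\title{An Elementary Proof of the Rohlin Type Theorem\\
for ${\bf Z}^{2}$-Actions on UHF Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Nakamura's theorem that a
$\Z^{2}$-action on a UHF algebra has the Rohlin property if and only if
every nonzero group element acts by a uniformly outer automorphism.
The proof uses no von Neumann algebras, no Rohlin theorem for single
automorphisms and no cohomology vanishing. Towers are obtained from the
definition of uniform outerness by a random choice, and one explicit
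formula makes them cyclic in both directions at once.
\end{abstract}

\section{Introduction}

Rohlin towers entered operator algebras through the work of A.~Connes on
automorphisms of factors (\cite{connes}), which A.~Ocneanu extended to
group actions (\cite{ocneanu}). For UHF algebras, R.~Herman and Ocneanu
deduced from a Rohlin property the vanishing of $1$-cohomology known as
stability (\cite{ho}), and A.~Kishimoto showed that an automorphism has
the Rohlin property when its nonzero powers are uniformly outer
(\cite{kishimoto95,kishimoto96}). H.~Nakamura proved the corresponding
theorem for $\Z^{2}$-actions (\cite[Theorem 3]{nakamura}), and T.~Katsura
and H.~Matui used it to classify these actions (\cite{km}). Matui then gave
a proof in the central sequence algebra which covers certain AF algebras
(\cite[Section 5]{matui10}), and treated $\Z^{N}$-actions on UHF algebras
of infinite type (\cite{matui11}). For the recent classification of
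strongly outer actions of much more general groups, see \cite{gardella}.

Our aim is to prove Nakamura's theorem by elementary means. The proofs in
\cite{nakamura} and \cite{matui10}, which are the closest earlier work,
have four steps in common.
\begin{itemize}
\item[(i)] The action is extended to the hyperfinite ${\rm II}_{1}$ factor.
Ocneanu's theorem gives towers there, and these are lifted to non-cyclic
towers of almost full trace in the $C^{\ast}$-algebra.
\item[(ii)] The Rohlin theorem for one generator, and the resulting
stability, are used to correct the partial isometries between the levels.
\item[(iii)] The towers are made cyclic, one direction after the other,
with an arbitrarily small loss of trace.
\item[(iv)] The remaining small projection is absorbed into the towers.
\end{itemize}
We start from the observation that a fixed proportion of the trace may be
thrown away, as long as the construction can be repeated under any
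invariant projection. The towers needed in (i) are then crude enough to be
found by computing one expectation and taking a maximal projection
(Lemmas \ref{random} and \ref{marker}). In place of (ii) and (iii) we cut a
square tower into four quarters and rotate them into a single cyclic tower
(Lemma \ref{cyclic}). The partial isometries used for this are arbitrary.
Their failure to commute is one unitary $e^{ih}$, which we spread along the
tower instead of removing it. Thus the theorems of Ocneanu, Kishimoto and
Herman--Ocneanu are neither quoted nor reproved along the way.

Several of the devices are borrowed. Step (iv), our Lemma \ref{absorb}, is
Kishimoto's argument (\cite{kishimoto95,kishimoto96}; see also
\cite{nakamura} and \cite[Theorem 4.7]{matui10}), with the average taken
over a rectangle. The slow rotation is Berg's technique (\cite{berg}), which
is used in one variable in \cite[Lemma 2.1]{kishimoto95}. A Lipschitz
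function on a square is sampled along a tower in \cite[Section 4]{km},
there to deduce cohomology vanishing from the Rohlin property. The
maximality argument is the usual one for Rohlin lemmas
(cf.\ \cite{connes}), and repetition under the complement is also a
familiar device (e.g.\ \cite[Section 3]{sw}). Lemma \ref{random} combines
the alteration method of combinatorics (\cite[Chapter 3]{as}) with the
spectral cut-down found in \cite[Lemma 5]{nakamura}. Section 2 contains the
statement of the theorem and the whole proof, including these borrowed parts.

\section{Rohlin type theorem}

Put $\xi_{1}=(1,0)$ and $\xi_{2}=(0,1)$. For $m=(m_{1},m_{2})\in\N^{2}$ we
write $\Z_{m}=\Z^{2}/(m_{1}\Z\times m_{2}\Z)$, and we order $\N^{2}$
coordinatewise. A {\sl partition} of a projection $p$ is a finite family of
projections, possibly zero, with sum $p$. The following notion is
\cite[Definition 1]{nakamura}.

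\begin{definition}\label{rohlin}
{\rm
A $\Z^{2}$-action $\alpha$ on a unital $C^{\ast}$-algebra $A$ has the
{\sl Rohlin property} if each $m\in\N^{2}$ admits
$m^{(1)},\ldots,m^{(R)}\geq m$ in $\N^{2}$ for which the following holds.
Given $\varepsilon>0$ and a finite set $F\subseteq A$, there is a partition
$(\,e^{(r)}_{g}\,|\,1\leq r\leq R,\ g\in\Z_{m^{(r)}})$ of $1$ in $A$ with
\[
\|[x,e^{(r)}_{g}]\|<\varepsilon,\qquad
\|\alpha_{\xi_{i}}(e^{(r)}_{g})-e^{(r)}_{g+\xi_{i}}\|<\varepsilon
\]
for all $x\in F$, $i=1,2$ and all $r,g$.
}
\end{definition}

Following Kishimoto, we call an automorphism $\beta$ of $A$
{\sl uniformly outer} if, given $a\in A$ and $\varepsilon>0$, every nonzero
projection in $A$ has a partition $(p_{i})$ in $A$ with
$\|p_{i}a\beta(p_{i})\|<\varepsilon$ for all $i$.

\begin{theorem}[Nakamura]\label{main}
For a $\Z^{2}$-action $\alpha$ on a UHF algebra $A$ the following are
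equivalent:
\begin{list}{}{}
\item[{\rm (1)}] $\alpha$ has the Rohlin property.
\item[{\rm (2)}] $\alpha_{g}$ is uniformly outer whenever $g\neq 0$.
\end{list}
In this case Definition \ref{rohlin} holds with the four shapes
$m$, $m+\xi_{1}$, $m+\xi_{2}$, $m+\xi_{1}+\xi_{2}$.
\end{theorem}

We fix $A$ and $\alpha$, and an increasing sequence
${\bf C}1=A_{0}\subseteq A_{1}\subseteq\cdots$ of full matrix subalgebras
with dense union in $A$. Let $\omega$ be a free ultrafilter on $\N$, let
$A^{\omega}$ be the norm ultrapower of $A$, and put
$A_{\omega}=A^{\omega}\cap A'$. The action $\alpha$ and the unique tracial
state $\tau$ of $A$ extend to $A^{\omega}$, and $\alpha$ preserves both
$\tau$ and $A_{\omega}$. A {\sl tower of shape} $m$ is an orthogonal family
$(\,e_{g}\,|\,g\in\Z_{m})$ of projections in $A_{\omega}$ with
$\alpha_{\xi_{i}}(e_{g})=e_{g+\xi_{i}}$ for $i=1,2$; so from now on towers
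are cyclic. The {\sl support} $\sum_{g}e_{g}$ of a tower is
$\alpha$-invariant.

Our first two lemmas are standard. One is the diagonal argument
(cf.\ \cite[Lemma A.1]{kirchberg}). By a {\sl condition} on a finite tuple
$x=(x_{i})$ of contractions in $A^{\omega}$ we mean an inequality
$\|\Phi(x)\|\leq c$ or ${\rm Re}\,\tau(\Phi(x))\leq c$, where $c\in{\bf R}$
and $\Phi$ is a $\ast$-polynomial in the $\alpha_{g}(x_{i})$ with
coefficients in $A^{\omega}$. Membership of $A_{\omega}$ amounts to
countably many conditions.

\begin{lemma}\label{diagonal}
A countable set of conditions has an exact solution if each finite subset
has solutions with arbitrarily small error.
\end{lemma}

\noindent {\it Proof}.\ \ Let $x^{(j)}$ satisfy the first $j$ conditions
with error less than $1/j$. Fix representing sequences for the
coefficients, and represent $x^{(j)}$ by contractions. The set $N_{j}$ of
those $n\geq j$ for which the $n$-th terms satisfy the first $j$ conditions
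with error less than $1/j$ belongs to $\omega$. Let the $n$-th term of $x$
be that of $x^{(j)}$ for the largest $j$ with $n\in N_{j}$, and $0$ if there
is none. Then $x$ is a solution. \hfill\qed

\vspace{4mm}

The other lemma comes from linear algebra. Consider finitely many elements
$x=(x_{n})$ of $A_{\omega}$. Averaging over the unitary group of $A_{k}$
shows that ${\rm dist}(x_{n},A\cap A_{k}')\rightarrow 0$ along $\omega$ for
each $k$. Let $k(n)$ be the largest $k\leq n$ for which these distances are
all less than $1/k$, and $0$ if there is none. Then $k(n)\rightarrow\infty$
along $\omega$, and for sufficiently large $l(n)$ our elements have
representing sequences in the full matrix algebras
\begin{equation}\label{matrices}
B_{n}=A_{l(n)}\cap A_{k(n)}'\ .
\end{equation}
Conversely, every bounded sequence with $n$-th term in $A\cap A_{k(n)}'$
defines an element of $A_{\omega}$. By functional calculus, projections can
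be represented by projections of $B_{n}$, and unitary or positive elements
of a corner by elements of the same kind in the corresponding corners of
$B_{n}$.

\begin{lemma}\label{linear}
Let $p,q,q_{1},\ldots,q_{k}$ be projections in $A_{\omega}$. The following
hold in $A_{\omega}$.
\begin{list}{}{}
\item[{\rm (a)}] $p$ is Murray--von Neumann equivalent to $\alpha_{g}(p)$
for each $g$. If $\tau(q)<\tau(p)$, then $q$ is equivalent to a
subprojection of $p$.
\item[{\rm (b)}] Every unitary of $pA_{\omega}p$ is $e^{ih}$ for some
self-adjoint $h\in pA_{\omega}p$ with $\|h\|\leq\pi$.
\item[{\rm (c)}] Some projection $r\leq p$ is orthogonal to all the $q_{i}$
and satisfies $\tau(r)\geq\tau(p)-\sum_{i}\tau(q_{i})$.
\item[{\rm (d)}] If $0\leq h\in pA_{\omega}p$ and $\delta>0$, some
projection $r\leq p$ satisfies $\|rhr\|\leq\delta$ and
$\tau(r)\geq\tau(p)-\tau(h)/\delta$.
\end{list}
\end{lemma}

\noindent {\it Proof}.\ \ Represent the elements concerned in the algebras
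(\ref{matrices}). If $(p_{n}')$ represents $\alpha_{g}(p)$, then
$\|p_{n}'-\alpha_{g}(p_{n})\|<1$ for $\omega$-almost all $n$, and for these
$\tau(p_{n}')=\tau(p_{n})$. So both parts of (a) follow by comparing ranks
in $B_{n}$. For (b) take logarithms of unitary matrices. For (c) take
$r_{n}=p_{n}\wedge(1-\bigvee_{i}q_{i,n})$. For (d) take the spectral
projection of $h_{n}$ in $p_{n}B_{n}p_{n}$ for $[0,\delta]$, and note that
$\delta(p_{n}-r_{n})\leq h_{n}$. \hfill\qed

\vspace{4mm}

In the next four lemmas we assume condition (2) of Theorem \ref{main}.
Uniform outerness supplies projections almost orthogonal to their
translates, but gives no lower bound for their traces. A random choice
provides such a bound.

\begin{lemma}\label{random}
Let $S\subseteq\Z^{2}\setminus\{0\}$ be finite, let $0<\delta<1$, and let
$r\in A_{\omega}$ be a projection with $\tau(r)>0$. Then there is a
projection $q\leq r$ in $A_{\omega}$ such that $\tau(q)>0$ and
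$\|q\alpha_{g}(q)\|^{2}\leq\delta$ for all $g\in S$.
\end{lemma}

\noindent {\it Proof}.\ \ We may assume $S\neq\emptyset$. Put
$t=\delta/(4|S|)$, and represent $r$ by projections
$r_{n}\in A\cap A_{k(n)}'$ as above. Fix $n$, and let $(E_{ij})$ be matrix
units for $A_{k(n)}$. The map $\theta(x)=\sum_{i}E_{i1}xE_{1i}$ is an
isomorphism from $E_{11}AE_{11}$ onto $A\cap A_{k(n)}'$, and
\[
\|\theta(x)\alpha_{g}(\theta(x))\|\leq
\sum_{i,j}\|x\,E_{1i}\alpha_{g}(E_{j1})\,\alpha_{g}(x)\|\ .
\]
No term on the right increases when a projection $x$ is replaced by a
subprojection. Starting from $\theta^{-1}(r_{n})$, apply uniform outerness
for each triple $(i,j,g)$ with $g\in S$ in turn, each time to all the pieces
obtained so far. This gives a partition $(s_{\lambda})$ of $r_{n}$ in
$A\cap A_{k(n)}'$ with $\|s_{\lambda}\alpha_{g}(s_{\lambda})\|^{2}\leq t$
for $g\in S$. In particular
\[
\tau(s_{\lambda}\alpha_{g}(s_{\lambda}))
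=\tau(s_{\lambda}\alpha_{g}(s_{\lambda})s_{\lambda})
\leq t\tau(s_{\lambda})\ .
\]

Keep each $s_{\lambda}$ independently with probability $t$, and let $s$ be
the sum of those kept. The expectation of $\tau(s)$ is $t\tau(r_{n})$, and
for $g\in S$ that of $\tau(s\alpha_{g}(s))$ is
\[
t\sum_{\lambda}\tau(s_{\lambda}\alpha_{g}(s_{\lambda}))
+t^{2}\sum_{\lambda\neq\mu}\tau(s_{\lambda}\alpha_{g}(s_{\mu}))
\leq 2t^{2}\tau(r_{n})\ .
\]
Hence some value $p_{n}$ of $s$ satisfies
\[
\tau(p_{n})-\frac{1}{\delta}\sum_{g\in S}\tau(p_{n}\alpha_{g}(p_{n}))
\geq\Bigl(t-\frac{2|S|t^{2}}{\delta}\Bigr)\tau(r_{n})
=\frac{t}{2}\,\tau(r_{n})\ .
\]
Now $p=(p_{n})$ is a subprojection of $r$ in $A_{\omega}$, and
$h=\sum_{g\in S}p\alpha_{g}(p)p$ satisfies $\tau(p)-\tau(h)/\delta>0$.
Lemma \ref{linear}(d) gives $q\leq p$ with $\tau(q)>0$ and
$\|qhq\|\leq\delta$. Since $0\leq q\alpha_{g}(q)q\leq qhq$ for $g\in S$,
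this $q$ is as required. \hfill\qed

\begin{lemma}\label{marker}
Let $T\subseteq\Z^{2}$ be finite and nonempty, and let $e\in A_{\omega}$ be
a projection. Then there is a projection $p\leq e$ in $A_{\omega}$ such that
the $\alpha_{g}(p)$, $g\in T$, are mutually orthogonal and
$\tau(p)\geq\tau(e)/|T-T|$.
\end{lemma}

\noindent {\it Proof}.\ \ Put $S=(T-T)\setminus\{0\}$ and fix $0<\delta<1$.
Among the projections $p\leq e$ in $A_{\omega}$ with
$\|p\alpha_{g}(p)\|^{2}\leq\delta$ for all $g\in S$ there is one of maximal
trace, by Lemma \ref{diagonal}. Suppose that $|T-T|\,\tau(p)<\tau(e)$. By
Lemma \ref{linear}(c), some $r\leq e$ of positive trace is orthogonal to
$\alpha_{g}(p)$ for all $g\in T-T$. Take $q\leq r$ as in Lemma \ref{random}.
Then $p+q$ is a projection, and since $S=-S$ we have
\[
(p+q)\alpha_{g}(p+q)=p\alpha_{g}(p)+q\alpha_{g}(q)\qquad(g\in S)\ .
\]
As $p\perp q$ and $\alpha_{g}(p)\perp\alpha_{g}(q)$, the norm of this sum is
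the larger of the norms of its terms. So $p+q$ contradicts maximality.
Therefore $\tau(p)\geq\tau(e)/|T-T|$. Let $\delta\rightarrow 0$ and apply
Lemma \ref{diagonal}. \hfill\qed

\vspace{4mm}

The next lemma is the main step.

\begin{lemma}\label{cyclic}
Let $m\in\N^{2}$ and let $e\in A_{\omega}$ be an $\alpha$-invariant
projection. Then there is a tower of shape $m$ whose support lies under $e$
and has trace at least $\tau(e)/16$.
\end{lemma}

\noindent {\it Proof}.\ \ Let $K$ be a positive multiple of $m_{1}m_{2}$.
Take $p\leq e$ from Lemma \ref{marker} for $T=\{-K,\ldots,K-1\}^{2}$, so that
$K^{2}\tau(p)\geq\tau(e)/16$. Put
\[
Q=\{0,\ldots,K-1\}^{2},\qquad \sigma_{i}=\alpha_{-K\xi_{i}},\qquad
q=p+\sigma_{1}(p)+\sigma_{2}(p)+\sigma_{1}\sigma_{2}(p)\ .
\]
Then the $\alpha_{g}(q)$, $g\in Q$, are mutually orthogonal projections
under $e$.

By Lemma \ref{linear}(a) there are $v_{1},v_{2}\in A_{\omega}$ with
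$v_{i}^{\ast}v_{i}=p$ and $v_{i}v_{i}^{\ast}=\sigma_{i}(p)$. Both
$\sigma_{1}(v_{2})v_{1}$ and $\sigma_{2}(v_{1})v_{2}$ are partial isometries
from $p$ onto $\sigma_{1}\sigma_{2}(p)$. So by Lemma \ref{linear}(b)
\begin{equation}\label{defect}
\sigma_{1}(v_{2})v_{1}=\sigma_{2}(v_{1})v_{2}\,e^{ih}
\end{equation}
with $h=h^{\ast}\in pA_{\omega}p$ and $\|h\|\leq\pi$. For $s,t\in[0,1]$ define
\begin{align*}
X(s)&=\cos(\pi s/2)\,p+\sin(\pi s/2)\,v_{1}\ ,\\
Y(s)&=\sigma_{2}(X(s))\,v_{2}\,e^{ish}\ ,\\
W(s,t)&=\cos(\pi t/2)\,X(s)+\sin(\pi t/2)\,Y(s)\ .
\end{align*}
The elements $X(s)$ and $Y(s)$ are partial isometries with initial
projection $p$. Their ranges lie under the orthogonal projections
$p+\sigma_{1}(p)$ and $\sigma_{2}(p+\sigma_{1}(p))$ respectively. Hence
$W^{\ast}W=p$, and $P(s,t)=W(s,t)W(s,t)^{\ast}$ is a projection under $q$ of
trace $\tau(p)$. From $\|X'\|\leq\pi/2$ and $\|Y'\|\leq 3\pi/2$ we see that
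both partial derivatives of $P$ have norm at most $4\pi$.

We have $Y(0)=v_{2}$, and $Y(1)=\sigma_{1}(v_{2})v_{1}$ by (\ref{defect}).
Thus
\[
W(1,t)=\sigma_{1}(W(0,t))\,v_{1}\ ,\qquad
W(s,1)=\sigma_{2}(W(s,0))\,v_{2}\,e^{ish}\ ,
\]
and consequently
\begin{equation}\label{boundary}
P(1,t)=\sigma_{1}(P(0,t))\ ,\qquad P(s,1)=\sigma_{2}(P(s,0))\ .
\end{equation}

Now put $f_{g}=\alpha_{g}(P(g/K))$ for $g\in\{0,\ldots,K\}^{2}$. By
(\ref{boundary}), $f_{g}$ depends only on $g$ modulo $K\Z^{2}$. Since
$f_{g}\leq\alpha_{g}(q)$, the $f_{g}$ with $g\in Q$ are mutually orthogonal
projections under $e$, of total trace $K^{2}\tau(p)$. For $g\in Q$ the
difference
\[
\alpha_{\xi_{i}}(f_{g})-f_{g+\xi_{i}}
=\alpha_{g+\xi_{i}}\bigl(P(g/K)-P((g+\xi_{i})/K)\bigr)
\]
has norm at most $4\pi/K$ and lies in the corner of $\alpha_{g+\xi_{i}}(q)$.
For fixed $i$ these corners are mutually orthogonal. Hence the projections
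$e_{c}=\sum_{g\in Q\cap c}f_{g}$, indexed by the cosets $c\in\Z_{m}$, satisfy
\[
\|\alpha_{\xi_{i}}(e_{c})-e_{c+\xi_{i}}\|\leq\frac{4\pi}{K}\ ,\qquad
\sum_{c}e_{c}\leq e\ ,\qquad
\tau\Bigl(\sum_{c}e_{c}\Bigr)\geq\frac{\tau(e)}{16}\ .
\]
Let $K\rightarrow\infty$ and apply Lemma \ref{diagonal}. \hfill\qed

\vspace{4mm}

We now repeat this construction and absorb what is left by Kishimoto's
method. Let $U_{a}\in M_{a}$ denote the cyclic shift. For $a,b\geq 1$ with
$a+b=n$, list the eigenvalues of $U_{a}\oplus U_{b}$ as $e^{2\pi it_{j}}$
with $0\leq t_{1}\leq\cdots\leq t_{n}<1$. For $0\leq t<1$, at least $nt$ of
the $t_{j}$ lie in $[0,t)$ and at most $nt+2$ lie in $[0,t]$. Taking
$t=t_{j}$ gives $j-2\leq nt_{j}\leq j-1$. Hence, whenever $a+b=a'+b'=n$,
there is a unitary conjugate $V$ of $U_{a'}\oplus U_{b'}$ with
\begin{equation}\label{spectra}
\|V-U_{a}\oplus U_{b}\|\leq 2\pi/n\ .
\end{equation}

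\begin{lemma}\label{absorb}
For every $l\in\N$ there are two towers, of shapes $(l,1)$ and $(l+1,1)$,
whose supports add up to $1$.
\end{lemma}

\noindent {\it Proof}.\ \ Let $L>l$ be a multiple of $l$. Apply Lemma
\ref{cyclic} repeatedly with shape $(L,1)$, each time under the complement
of the supports already obtained, and add the towers level by level. After
$k$ steps the complement has trace at most $(15/16)^{k}$. So Lemma
\ref{diagonal} gives a tower $(\,e_{j}\,|\,j\in\Z/L\Z\,)$ of shape $(L,1)$
such that the invariant projection $r=1-\sum_{j}e_{j}$ has trace $0$.

Let $k\in\N$ and $T=\{\,(Li,j)\,|\,0\leq i,j<k\,\}$. By Lemma \ref{marker}
there is $p\leq e_{0}$ of positive trace whose translates $\alpha_{g}(p)$,
$g\in T$, are mutually orthogonal. They all lie under $e_{0}$. By Lemma
\ref{linear}(a) there is $v\in A_{\omega}$ with $v^{\ast}v=r$ and
$vv^{\ast}\leq p$. The $\alpha_{g}(v)$, $g\in T$, have initial projection $r$
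and orthogonal ranges, so $w=k^{-1}\sum_{g\in T}\alpha_{g}(v)$ satisfies
\[
w^{\ast}w=r\ ,\qquad e_{0}w=w\ ,\qquad
\|\alpha_{g}(w)-w\|\leq 2/\sqrt{k}\quad(g=L\xi_{1},\ \xi_{2})\ .
\]
Indeed, $k(\alpha_{g}(w)-w)$ is the difference of two translates of a sum
over one side of $T$, and such a sum has norm at most $\sqrt{k}$. Letting
$k\rightarrow\infty$ and using Lemma \ref{diagonal}, we may assume that $w$
is fixed by $\alpha_{L\xi_{1}}$ and $\alpha_{\xi_{2}}$.

Put $w_{j}=\alpha_{j\xi_{1}}(w)$ for $j\in\Z/L\Z$, and $w_{\infty}=r$. These
$L+1$ partial isometries have initial projection $r$ and orthogonal ranges.
So $E_{ij}\mapsto w_{i}w_{j}^{\ast}$ defines a $\ast$-homomorphism
$\varphi:M_{L+1}\rightarrow A_{\omega}$, and
\[
\alpha_{\xi_{1}}\circ\varphi=\varphi\circ Ad\,(U_{L}\oplus U_{1})\ ,\qquad
\alpha_{\xi_{2}}\circ\varphi=\varphi\ .
\]
The projections $e_{j}-w_{j}w_{j}^{\ast}$ form a tower of shape $(L,1)$ with
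support $1-\varphi(1)$. Summing them over residue classes modulo $l$, we get
a tower $(f_{j})$ of shape $(l,1)$ with the same support.

By (\ref{spectra}), $U_{L}\oplus U_{1}$ is within $2\pi/(L+1)$ of a conjugate
$V$ of $U_{L-l}\oplus U_{l+1}$. Since $l$ divides $L-l$, there is a partition
of $1$ in $M_{L+1}$ into two families $(\,c_{j}\,|\,j\in\Z/l\Z\,)$ and
$(\,d_{j}\,|\,j\in\Z/(l+1)\Z\,)$ with $Vc_{j}V^{\ast}=c_{j+1}$ and
$Vd_{j}V^{\ast}=d_{j+1}$. The two families
\[
(\,f_{j}+\varphi(c_{j})\,|\,j\in\Z/l\Z\,)\ ,\qquad
(\,\varphi(d_{j})\,|\,j\in\Z/(l+1)\Z\,)
\]
together form a partition of $1$ in $A_{\omega}$. Their members are fixed by
$\alpha_{\xi_{2}}$, and $\alpha_{\xi_{1}}$ shifts each family cyclically up
to an error of $4\pi/(L+1)$. Let $L\rightarrow\infty$ and apply Lemma
\ref{diagonal}. \hfill\qed

\vspace{5mm}

\noindent Proof of Theorem \ref{main}.

We use the standard fact that a partition in $A^{\omega}$ of a projection
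$p\in A$ is represented by a sequence of partitions of $p$ in $A$.

Assume (2) and let $m\in\N^{2}$. Lemma \ref{absorb} gives a partition of $1$
into towers $(c^{(a)}_{i})_{i}$ of shapes $(m_{1}+a,1)$, $a=0,1$. With the
coordinates exchanged, it gives a partition of $1$ into towers
$(d^{(b)}_{j})_{j}$ of shapes $(1,m_{2}+b)$, $b=0,1$. We may assume that the
two partitions commute. Indeed, the $n$-th terms of sequences representing
the second partition lie in $A$, so as constant sequences they commute with
the first. For suitable $n$ they satisfy any finitely many of the conditions
required of the second partition with arbitrarily small error, and Lemma
\ref{diagonal} applies. Now the products $c^{(a)}_{i}d^{(b)}_{j}$ form four
towers, of shapes $(m_{1}+a,m_{2}+b)$, whose supports add up to $1$.
Represent them by a sequence of partitions of $1$ in $A$. Given $F$ and
$\varepsilon$, $\omega$-almost every term of this sequence is as in
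Definition \ref{rohlin}. This proves (1) and the last assertion.

Conversely assume (1). Let $g\neq 0$, let $x\in A$ and let $p\in A$ be a
nonzero projection. Choose $m$ with $m_{i}>|g_{i}|$ for $i=1,2$. By (1) there
is a partition $(e_{\lambda})$ of $1$ in $A_{\omega}$ made up of towers of
shapes at least $m$, and so $e_{\lambda}\alpha_{g}(e_{\lambda})=0$ for all
$\lambda$. The projections $p_{\lambda}=pe_{\lambda}$ form a partition of $p$
in $A^{\omega}$ with
\[
p_{\lambda}\,x\,\alpha_{g}(p_{\lambda})
=p\,x\,\alpha_{g}(p)\,e_{\lambda}\alpha_{g}(e_{\lambda})=0\ .
\]
Representing it by partitions of $p$ in $A$, we see that $\alpha_{g}$ is
uniformly outer. \hfill\qed

\begin{remark}
{\rm
Deleting the second coordinate throughout, with $P(s)=X(s)X(s)^{\ast}$ in
Lemma \ref{cyclic}, gives a proof of Kishimoto's Rohlin type theorem for
single automorphisms (\cite{kishimoto95}). Together with Theorem \ref{main}
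this recovers \cite[Corollary 4]{nakamura}: the action $\alpha$ has the
Rohlin property exactly when every $\alpha_{g}$ with $g\neq 0$ has it as a
single automorphism.
}
\end{remark}

\end{document}
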